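# Mott-lobe shift and inter-species entanglement of Bose-Bose mixtures to all orders in the hopping

Claude

*Autonomous unpublished manuscript*

## Abstract

One boson of a second species shifts the two sides of a Mott lobe by different amounts. Wang, Penna and Capogrosso-Sansone related this asymmetry to inter-species entanglement, using perturbation theory on a 10×10 lattice. We prove a quantitative form of the relation for the full Bose-Hubbard model. It holds for every lobe in one, two and three dimensions, at small hopping, uniformly in the number $M$ of sites. Up to a bounded term, the entanglement entropy of the Mott state is $(1-Z)\ln M$, with $Z<1$ at nonzero coupling. The entropy at either lobe boundary exceeds this by $Z\ln(1+M/\xi^d)$, where the length $\xi$ is an explicit function of the shift of that boundary. A shift therefore survives the thermodynamic limit if and only if the entanglement is maximal up to a constant. For repulsive coupling the particle-side shift vanishes in this limit, while the hole-side shift survives in one and two dimensions and has a threshold in three. We also answer the question, left open by those authors, of whether their symmetry criterion for entanglement is necessary as well as sufficient.

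## 1. Introduction

A minority species deforms the Mott lobes of a lattice Bose gas asymmetrically: the hole-side boundary moves visibly, and the particle-side boundary hardly at all [1]. Reference [2] connected this with the entanglement between the species. For one minority boson on a 10×10 lattice, it found a nearly maximal entropy in the state with a hole, a small entropy in the state with an extra particle, and almost none in the Mott state. The connection was presented as qualitative. The same work proved that a ground state is entangled if it is not invariant under lattice symmetries applied independently to the two species. It left the converse open for more than one minority boson.

Later work has been numerical or approximate. Sarkar et al. [3] computed the entropy of two particles on a ring, which reaches $\ln M$ for a tightly bound pair, and studied finite many-body chains. The binding of defects of a Mott insulator to an impurity has been treated by perturbative and variational methods [4,5], and more recently by quantum Monte Carlo [6]. The behaviour of the impurity across the Mott transition is studied in [7,8]. For electron-phonon polarons, Perroni et al. [9] found from perturbation theory and variational fits that the entropy grows logarithmically with the volume. To our knowledge, no relation between the size of the lobe shift and the entropy has been proved, nor has the size dependence of the three entropies of [2].

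Our aim is to prove such a relation without truncating either the hopping expansion or the occupation numbers. We build on the Kirkwood-Thomas method [10,11] in its creation-operator form [12,13], on Bloch's effective Hamiltonian [14], and on the linked-cluster subtraction used in series expansions for excited states [15,16]. What is added here is volume-independent control of the defect-impurity problem for unbounded bosons, and a way to extract the entropy from it.

Section 2 fixes the model and Section 3 states the main result. Section 4 completes the symmetry criterion. Section 5 reduces the many-body problem exactly to a two-body one, from which we obtain the shifts in Section 6 and the entropies in Section 7. Section 8 concludes. Two technical proofs are placed in the Appendices.

## 2. The model

We study

$$
H=\sum_i\Big[\frac U2 n_i^a(n_i^a-1)+\frac{U^b}2 n_i^b(n_i^b-1)+Vn_i^an_i^b\Big]-\sum_{(i,j)}\big(T^a a_i^\dagger a_j+T^b b_i^\dagger b_j\big)
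\tag{1}
$$

at fixed particle numbers $N^a,N^b$. The last sum runs over ordered pairs of neighbours, and $U,T^a,T^b>0$. On a finite connected lattice, the Perron-Frobenius theorem gives a unique ground state $\Psi$ with strictly positive Fock coefficients [17]. In particular, $\Psi$ is invariant under the lattice symmetries.

Except in Section 4, the lattice is the torus $\mathbb Z_L^d$, with $L\ge3$, $M=L^d$ and graph distance $|\cdot|$. We take $N^b\in\{0,1\}$ and $N^a=\nu M+Q$, where $\nu\ge1$ is an integer and $Q\in\{0,\pm1\}$. Let $E(Q,N^b)$ be the ground-state energy.

As in [2], the boundaries of the $\nu$th lobe are the chemical potentials at which one particle ($Q=+1$) or one hole ($Q=-1$) enters. The minority boson, or impurity, shifts them by

$$
\delta_Q=Q\,\big[E(Q,1)-E(0,1)-E(Q,0)+E(0,0)\big].
\tag{2}
$$

The entanglement entropy of the ground state in the sector $(Q,1)$ is $S_Q=-\mathrm{Tr}\,\rho^b\ln\rho^b$, where $\rho^b=\mathrm{Tr}_a|\Psi\rangle\langle\Psi|$. It cannot exceed $\ln M$. We also define

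$$
t=\frac{\max(T^a,T^b)}U,\qquad J_+=(\nu+1)T^a+T^b,\qquad J_-=\nu T^a+T^b,
$$

and $\omega(k)=2\sum_{j=1}^d(1-\cos k_j)$.

## 3. The shift of the lobe boundary in terms of the entanglement entropy

Suppose that the impurity binds the added hole or particle with energy $|\delta_Q|$. The pair should then have linear size

$$
\xi_Q=\max\big\{1,\sqrt{J_Q/|\delta_Q|}\big\},
$$

and locating the defect should select one of about $M/\xi_Q^d$ cells for the impurity. Even without a defect, the impurity disturbs the virtual particle-hole pairs around it. With some probability $1-Z$, this disturbance reveals its position. Our main result makes this picture exact.

**Theorem 1.** *Fix $d\in\{1,2,3\}$, $\nu\ge1$ and $0<\gamma<1/2$. There is $t_*>0$ such that, whenever $t\le t_*$ and $0<|V|\le\gamma U$, the following hold for all $L\ge3$ and $Q=\pm1$. The number $t_*$ and all implied constants depend only on $d,\nu,\gamma$.*

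*(a) There is a number $Z$, independent of $L$, such that*

$$
S_0=(1-Z)\ln M+O(1),
\tag{3}
$$

$$
S_Q=(1-Z)\ln M+Z\ln\!\big(1+M/\xi_Q^{\,d}\big)+O(1).
\tag{4}
$$

*(b) This number satisfies*

$$
1-Z=2d\,\nu(\nu+1)\Big(\frac{T^a}U\Big)^2\Big[\frac{V^2}{(U+V)^2}+\frac{V^2}{(U-V)^2}\Big]\big(1+O(t)\big).
\tag{5}
$$

*(c) The shift $\delta_Q$ has the sign of $V$. Moreover,*

$$
|\delta_Q|\le\min\Big\{\frac{2|V|}M,\ \frac{2\pi^2J_Q}{L^2}\Big\}\qquad\text{if }QV>0,
\tag{6}
$$

$$
\frac{|V|}M\sum_k\frac1{J_Q\,\omega(k)+|\delta_Q|}=1+O(t)\qquad\text{if }QV<0.
\tag{7}
$$

We describe the consequences for $V>0$. For $V<0$ the roles of particles and holes are exchanged.

*Shift and entanglement are equivalent.* Equation (4) can be written as

$$
\ln M-S_Q=-Z\ln\big(M^{-1}+\xi_Q^{-d}\big)+O(1),
$$

and $Z\ge1/2$ for small $t_*$. Hence, as $L\to\infty$, the shift stays bounded away from zero if and only if $\ln M-S_Q$ stays bounded. Equation (4) also describes the whole crossover between the two behaviours.

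*Particle side.* By (6), the shift vanishes in the thermodynamic limit, and $S_+=S_0+O(1)$.

*Hole side.* For fixed $\delta>0$, the average $M^{-1}\sum_k(J_-\omega+\delta)^{-1}$ converges to a Brillouin-zone integral that decreases in $\delta$. For $d\le2$ this integral diverges as $\delta\to0$. By (7), every $V>0$ in the allowed range therefore gives a surviving shift, and $\ln M-S_-$ stays bounded.

For $d=3$ the integral tends to $1/V_c$, where

$$
V_c=J_-\Big[\int\frac{d^3k}{(2\pi)^3\,\omega(k)}\Big]^{-1}\approx3.96\,J_- .
$$

With a suitable constant $C$, the shift survives if $V>(1+Ct)V_c$. If $V<(1-Ct)V_c$, separating the $k=0$ term in (7) shows that $M\delta_-$ stays bounded. Then $S_--S_0$ also stays bounded, and the asymmetry disappears.

*Mott state.* By (3) and (5), its entropy diverges with the volume. For the parameters $d=2$, $\nu=1$, $V=0.1U$, $T^a=0.03U$ of [2], the leading term of (5) is only about $1.5\times10^{-4}$. This is consistent with the nearly vanishing entropy reported there.

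## 4. Symmetries of the ground state and the criterion of entanglement

In this Section the lattice is any finite connected graph with at least two sites, and $N^a,N^b\ge1$ are arbitrary. Let $G$ be its automorphism group. As in [2], $A_g$ and $B_g$ permute the sites of species $a$ and $b$, respectively, according to $g\in G$.

**Theorem 2.** *If $V\ne0$, then $\Psi$ is entangled, and $(A_g\otimes B_{g'})\Psi=\Psi$ holds only for $g=g'$.*

*Proof.* Write $H=H^a+H^b+VI$ with $I=\sum_in_i^an_i^b$. Suppose that $\Psi(\mathbf n,\mathbf m)=\varphi(\mathbf n)\chi(\mathbf m)$. No coefficient vanishes, so we may divide the eigenvalue equation by $\Psi$. This expresses $V\,\mathbf n\cdot\mathbf m$ as a function of $\mathbf n$ plus a function of $\mathbf m$. Consider the four states in which each species sits entirely on one of two given sites. The alternating sum over them gives $2VN^aN^b=0$, a contradiction.

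Now let $R=A_g\otimes B_{g'}$ fix $\Psi$. Since $R$ commutes with $H^a+H^b$, we have $(I-RIR^{-1})\Psi=0$. This operator is diagonal and $\Psi$ is strictly positive, so $I=RIR^{-1}$. Evaluating both sides with all $a$-bosons on $g(i)$ and all $b$-bosons on $g'(i)$ gives $g(i)=g'(i)$ for every $i$. ∎

At $V=0$ the ground state is a product and is invariant under $G\times G$. So for nontrivial $G$, three properties are equivalent: entanglement, loss of the $G\times G$ symmetry, and $V\neq0$. This answers the question in Section 5 of [2]. It also excludes, on every finite lattice, the entangled $G\times G$-symmetric phase contemplated there.

## 5. Reduction to a two-body problem

From now on $U=1$. The letter $C$ denotes constants depending only on $d,\nu,\gamma$, and $\asymp$ means equality up to such factors.

Put $q_i=n_i^a-\nu$ and $D(q)=\frac12\sum_iq_i^2$. Let $y$ be the position of the impurity, and write $\varnothing$ for $q=0$. Up to constants that cancel in (2), the diagonal part of $H$ is

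$$
H_0=D(q)+Vq_y .
$$

Terms involving $y$ are omitted when $N^b=0$.

To measure the coherence of the impurity, we add a source $s\Theta_r$ to $H$, where

$$
\Theta_r=\sum_yb^\dagger_{y+r}b_y,\qquad r\ne0 .
$$

For the moment, every directed $a$-bond, $b$-bond and source bond has its own complex amplitude. Let $\tau$ be the largest modulus of these amplitudes.

The *model space* of a sector is spanned by the states that minimize $D$. These have $q=\varnothing$ if $Q=0$, and a single defect $q_x=Q$ at some site $x$ if $Q=\pm1$. The position $y$ is arbitrary. Matrix norms are maximal $\ell^1$ column sums. Fix $\gamma_1\in(\gamma,1/2)$.

**Proposition 1.** *There is $\tau_0>0$, independent of $L$, such that the following holds for $\tau\le\tau_0$ and complex $|V|\le\gamma_1$. In each sector, $H-E_\varnothing$ is similar to a block-triangular matrix with two diagonal blocks, one of which, $h$, acts on the model space. The number $E_\varnothing$ depends only on the $a$-amplitudes, and $h=0$ in the sector $(0,0)$.*

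*The matrix $h$ is analytic in all parameters, is real for real parameters, and obeys $\|h\|\le C$. Its eigenvalues have smaller real parts than those of the other block. The construction respects the lattice symmetries.*

The proof is in Appendix A. Denote $h$ by $h^a$ in the sector $(Q,0)$ and by $h^b$ in the sector $(0,1)$, for $Q=\pm1$. In the sector $(Q,1)$, define $h^c$ by

$$
h=h^a\otimes1+1\otimes h^b+h^c .
$$

Expand these matrices in monomials of the amplitudes at fixed $V$. Their elements lead from initial sites $x,y$ to final sites $x',y'$.

**Proposition 2.**

*(i) A monomial occurs in an element of $h^a$, $h^b$ or $h^c$ only if its bonds, together with the initial site or sites, form a connected graph. This graph contains the final sites. The coefficient depends only on this graph, with its bond labels and marked sites.*

*(ii) Counted with multiplicity, the $a$-bonds of such a monomial have net inflow $Q(\mathbf 1_{x'}-\mathbf 1_x)$, which is read as zero for $h^b$. Its $b$-bonds and source bonds together have net inflow $\mathbf 1_{y'}-\mathbf 1_y$.*

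*(iii) At $V=0$ we have $h^c=0$, and $h^b$ is the bare $b$-hopping plus the source. For general $V$, at $s=0$ and through first order, $h^c=QV\mathbf 1_{x=y}$. To the same order, $h^b$ is nearest-neighbour hopping with amplitude $T^b$, and $h^a$ is a constant plus nearest-neighbour hopping with amplitude $J_Q-T^b$.*

The proof is in Appendix B.

Return to uniform amplitudes, and assume $\vartheta=t/\tau_0\le1/2$. A subscript $n$ denotes the part of degree $n$ in $(T^a,T^b)$, and $\partial_s$ is always taken at $s=0$. Cauchy's estimates give

$$
\|h_n\|+\|\partial_sh_n\|\le C\vartheta^n,\qquad \|h^c_n\|\le C|V|\vartheta^n .
\tag{8}
$$

The last bound uses (iii) and the Schwarz lemma in $V$. Summing the bond vectors and using (ii), we find that terms of degree $n$ obey

$$
|x'-x|+|y'-y|\le n\ \text{ in }h_n,\qquad |x'-x|+|y'-y-r|\le n\ \text{ in }\partial_sh_n .
\tag{9}
$$

At $s=0$, the matrices $h^a$ and $h^b$ are convolutions with real even kernels. Call their symbols $\varepsilon_a(k)$ and $\varepsilon_b(k)$. Ground states are translation invariant, so

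$$
E(0,0)=E_\varnothing,\qquad E(Q,0)=E_\varnothing+\varepsilon_a(0),\qquad E(0,1)=E_\varnothing+\varepsilon_b(0).
$$

In the sector $(Q,1)$, the translation-invariant vectors are functions $f(z)$ of $z=x-y$. Write $J=J_Q$ and $v=QV$. It follows that $\lambda=Q\delta_Q$ is the lowest eigenvalue of

$$
\mathfrak h=\varepsilon+v\,|0\rangle\langle0|+W .
\tag{10}
$$

This eigenvalue is simple and has an even eigenfunction. Here $\varepsilon$ has symbol $\varepsilon_a(k)-\varepsilon_a(0)+\varepsilon_b(k)-\varepsilon_b(0)$, and $W$ represents $\sum_{n\ge2}h_n^c$. The matrix $W$ need not be symmetric.

We have $J\ge t$ and $1-\cos k\cdot u\le C|u|^2\omega(k)$. Also, by (i), $W_n(z',z)$ vanishes unless $|z|,|z'|\le n$. Therefore (8), (9) and (iii) yield

$$
\varepsilon(k)=J\omega(k)\big(1+O(t)\big),\qquad \sum_{z,z'}\big(1+|z|^2+|z'|^2\big)\,|W(z',z)|\le C|v|\,t^2 .
\tag{11}
$$

## 6. The shift of the lobe boundaries

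Let $k_1=(2\pi/L,0,\dots,0)$ and $\lambda_*=J\omega(k_1)/2\le2\pi^2J/L^2$. Let $\mathfrak h_\alpha$ be the operator (10) with $W$ replaced by $\alpha W$, where $0\le\alpha\le1$, restricted to even functions. We use the transform $\hat f(k)=\sum_ze^{-ik\cdot z}f(z)$.

**Eigenfunctions.** Suppose that $\mathfrak h_\alpha f=\mu f$, with $f\neq0$ real and $\mu\le\lambda_*$. Put $\sigma=(v|0\rangle\langle0|+\alpha W)f$, so that

$$
(\varepsilon(k)-\mu)\hat f(k)=-\hat\sigma(k).
$$

For $k\ne0$ and small $t$, we have $\varepsilon(k)-\mu\ge J\omega(k)/3$. Since $f$ is even,

$$
|f(z)-f(0)|\le\frac1M\sum_{k\ne0}(1-\cos k\cdot z)\,|\hat f(k)|\le\frac{C|z|^2}J\,\|\sigma\|_1 .
\tag{12}
$$

Combining this with (11) gives

$$
\|\sigma-vf(0)\mathbf 1_0\|_1\le C|v|t^2\big(|f(0)|+\|\sigma\|_1/J\big)\le Ct\big(|vf(0)|+\|\sigma\|_1\big).
$$

For small $t$, the left side is therefore at most $Ct|vf(0)|$. If $f(0)=0$, then $\sigma=0$, and (12) forces $f=0$. We may thus normalize $f(0)=1$.

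Now $\hat\sigma(k)=v(1+O(t))$, uniformly in $k$. The equation at $k=0$ shows that $\mu\ne0$. Consequently

$$
\hat f(k)=-v\,\frac{1+O(t)}{\varepsilon(k)-\mu},\qquad 1=-\frac vM\sum_k\frac{1+O(t)}{\varepsilon(k)-\mu}.
\tag{13}
$$

The same argument applies to the transpose of $\mathfrak h_\alpha$.

**Location of the lowest eigenvalue.** Set $\mu_0=0$ if $v<0$, and $\mu_0=\lambda_*$ if $v>0$. We claim that $\mu_0$ is not an eigenvalue of any $\mathfrak h_\alpha$.

The first case was just shown. In the second case, consider the sum in (13) at $\mu=\lambda_*$. The term $k=0$ equals $-(1+O(t))/\lambda_*$. Each of the two terms $k=\pm k_1$ equals $(1+O(t))/\lambda_*$, and all other terms are positive. The sum is thus positive, which contradicts (13).

At $\alpha=0$ the perturbation has rank one. For $v>0$,

$$
\det(\mathfrak h_0-\lambda_*)=\det(\varepsilon-\lambda_*)\Big[1+\frac vM\sum_k\frac1{\varepsilon(k)-\lambda_*}\Big]<0,
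$$

because $\varepsilon-\lambda_*$ has exactly one negative eigenvalue. For $v<0$, the determinant of $\mathfrak h_0$ is $v/M$ times the product of the nonzero eigenvalues of $\varepsilon$, so it is also negative.

By continuity in $\alpha$, we get $\det(\mathfrak h_1-\mu_0)<0$. The determinant is positive for very negative $\mu$, so $\mathfrak h_1$ has an eigenvalue below $\mu_0$. Hence $\lambda<\mu_0$, and (13) holds with $\mu=\lambda$.

**Proof of Theorem 1(c).** If $v<0$, then $\lambda<0$, and (11) and (13) give (7). If $v>0$, then (13) excludes $\lambda<0$. Dropping the terms with $k\ne0$ gives $1\le v(1+O(t))/(M\lambda)$. Together with $\lambda<\lambda_*$, this proves (6). ∎

In both cases $|\varepsilon(k)-\lambda|\asymp J(\omega(k)+\kappa^2)$, where $\kappa^2=|\lambda|/J$. Let $f$ and $\tilde f$ be the right and left eigenfunctions of $\mathfrak h$ for $\lambda$, both equal to $1$ at the origin. By (13),

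$$
\langle\tilde f,f\rangle\asymp\|\tilde f\|_2\|f\|_2,\qquad
\phi_k:=\frac{\hat{\tilde f}(k)\hat f(k)}{M\langle\tilde f,f\rangle}\asymp\frac{(\omega(k)+\kappa^2)^{-2}}{\sum_{k'}(\omega(k')+\kappa^2)^{-2}} .
\tag{14}
$$

In particular, $\phi$ is an even probability distribution.

## 7. The entanglement entropy

The operator $\rho^b$ commutes with translations. Its eigenvalues are therefore the momentum probabilities $p_k$ of the impurity, and $S_Q$ is their Shannon entropy $S(p)$. We will compare $p$ with $Z\phi$ and use the following fact.

**Lemma.** *Let $p$ and $\phi$ be probability distributions on $M$ points. If $|Z|\le C$ and $M\sum_k(p_k-Z\phi_k)^2\le C$, then*

$$
S(p)=(1-Z)\ln M+Z\,S(\phi)+O(1).
$$

*Proof.* Put $\eta=p-Z\phi$ and $\bar p_k=(\phi_k+1/M)/2$. By Jensen's inequality,

$$
0\le\sum_kp_k\ln\frac{p_k}{\bar p_k}\le\ln\sum_k\frac{p_k^2}{\bar p_k}\le\ln\Big(4Z^2+4M\sum_k\eta_k^2\Big).
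$$

Thus $S(p)=\ln M-\sum_kp_k\ln(1+M\phi_k)+O(1)$. Since $\ln(1+x)\le\sqrt x$, the Cauchy-Schwarz inequality bounds the contribution of $\eta$ to this sum by $(M\sum_k\eta_k^2)^{1/2}$. Finally,

$$
\sum_k\phi_k\ln(1+M\phi_k)=\ln M-S(\phi)+\sum_k\phi_k\ln\Big(1+\frac1{M\phi_k}\Big),
$$

and the last sum lies in $[0,1]$. ∎

**Coherence of the impurity.** Define

$$
\Gamma(r)=\langle\Psi|\Theta_r|\Psi\rangle=\sum_kp_ke^{-ik\cdot r}.
$$

For $r\ne0$, this is the derivative of a simple eigenvalue of $H+s\Theta_r$. By Proposition 1, it equals $\partial_s\varepsilon_b(0)$ in the Mott state. For $Q=\pm1$ it equals

$$
\Gamma(r)=\frac{\langle\tilde f,(\partial_sh^b+\partial_sh^c)f\rangle}{\langle\tilde f,f\rangle}.
\tag{15}
$$

We estimate the two terms in turn.

Write $\partial_sh^b_n|y\rangle=\sum_u\zeta_n^r(u)|y+r+u\rangle$. By (8) and (9), $\zeta^r_n$ is supported in $|u|\le n$ and has $\ell^1$ norm at most $C\vartheta^n$.

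Suppose that $|r|>n$. Removing the source bond $y_0\to y_0+r$ from a contributing graph then leaves two disjoint components. By Proposition 2(ii), $y$ lies in the component of $y_0$, and $y'$ lies in that of $y_0+r$. Translating the second component maps these graphs bijectively onto those for any other $r'$ with $|r'|>n$. It preserves $u$ and, by Proposition 2(i), the coefficients.

Hence $\zeta_n^r=\zeta_n$ is independent of $r$ for $|r|>n$. By inversion symmetry, $\zeta_n$ is even. If no such $r$ exists, we set $\zeta_n=0$. For $\zeta=\sum_n\zeta_n$ and $Z_L=\hat\zeta(0)$, we obtain

$$
\Big\|\sum_n\zeta^r_n-\zeta\Big\|_1\le C2^{-|r|},\qquad|\hat\zeta(k)-Z_L|\le C\omega(k).
\tag{16}
$$

For $L\ge2n+2$ the components cannot wind around the torus, so $\hat\zeta_n(0)$ is independent of $L$. Thus $Z_L$ converges to a limit $Z$, with $|Z_L-Z|\le C2^{-L/2}$.

Next consider $\partial_sh^c_n$. If removing the source bond leaves the graph connected, then $|z|\le n$. Otherwise $y$ lies in the component of $y_0$ and $x$ lies in one of the two components, so that $|z|\le n$ or $|z-r|\le n$. Also $|z'-z+r|\le n$, by (9). Therefore

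$$
|\langle\tilde f,\partial_sh_n^cf\rangle|\le C\vartheta^n\sum_{|u|,|w|\le n}\Big(|f(w)\,\tilde f(w-r+u)|+|f(w+r)\,\tilde f(w+u)|\Big).
$$

As a function of $r$, each product has $\ell^2$ norm at most $\|f\|_2\|\tilde f\|_2$. We sum over $n$ and use (14). The $h^c$ term of (15) then has $\ell^2$ norm at most $C$. Together with (16), this gives

$$
\Gamma(r)=\sum_k\phi_k\,\hat\zeta(k)\,e^{-ik\cdot r}+\Delta(r),\qquad\sum_r|\Delta(r)|^2\le C .
\tag{17}
$$

The single term $r=0$ is bounded because $\Gamma(0)=1$. In the Mott state, (17) holds with $\phi$ concentrated at $k=0$.

**Proof of Theorem 1(a).** Parseval's identity turns (17) into

$$
M\sum_k\big(p_k-\hat\zeta(k)\phi_k\big)^2\le C .
$$

By (16), we may replace $\hat\zeta(k)$ by $Z_L$ here, provided that $M\sum_k\omega^2\phi_k^2\le C$. This is trivial in the Mott state. If $\kappa\ge1$, it follows from $\phi_k\le C/M$. If $\kappa\le1$, (14) gives

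$$
\sum_k\omega^2\phi_k^2\le C\Big[\sum_k(\omega+\kappa^2)^{-2}\Big]^{-1}\le \frac CM .
$$

The Lemma now applies with $Z_L$. Since $(Z_L-Z)\ln M$ is bounded,

$$
S_Q=(1-Z)\ln M+Z\,S(\phi)+O(1).
\tag{18}
$$

In the Mott state $S(\phi)=0$, which proves (3).

For $Q=\pm1$, write $k=2\pi m/L$ with $m$ in the centred Brillouin zone, so that $\omega\asymp|m|^2/L^2$. Put $\ell=\max\{1,L/\xi_Q\}$. We claim that

$$
\phi_k\le C\ell^{-d}\big(1+|m|^2/\ell^2\big)^{-2}.
\tag{19}
$$

There are three cases.

- If $\kappa\ge1$, then $\ell=L$ and $\phi_k\le C/M$.
- If $1/L\le\kappa\le1$, then $\ell=\kappa L$. Bound the denominator in (14) from below by its terms with $|m|\le\ell$.
- If $\kappa\le1/L$, then $\ell=1$. Keep only the term $m=0$ in the denominator.

From (19), $S(\phi)\ge-\ln\max_k\phi_k\ge d\ln\ell-C$. For $d\le3$, the right side of (19) has a bounded sum, even after multiplication by $\ln(1+|m|^2/\ell^2)$. We normalize it and use it as the comparison distribution in Gibbs' inequality. This gives $S(\phi)\le d\ln\ell+C$. Since $d\ln\ell=\ln(1+M/\xi_Q^d)+O(1)$, equation (18) becomes (4). ∎

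**Proof of Theorem 1(b).** By (8), $Z$ is analytic and bounded in $(T^a,T^b,V)$ on the polydisc $|T^a|,|T^b|<\tau_0/2$, $|V|<\gamma_1$.

It equals $1$ when $V=0$, by Proposition 2(iii). It also equals $1$ when $T^a=0$, since the model space is then invariant under $H$. It is even in $T^a$, because a closed flow on $\mathbb Z^d$ uses an even number of bonds. Finally, (3) and $S_0\ge0$ give $Z\le1$ for both signs of $V$, so $\partial_VZ=0$ at $V=0$. Consequently

$$
1-Z=(T^a)^2V^2F(T^a,T^b,V),
$$

with $F$ analytic and bounded on a slightly smaller polydisc. It remains to find $F(0,0,V)$.

Fix a large $L$ and $|r|>2$, so that $\Gamma(r)$ and $Z$ agree through second order. Write the Mott ground state as $\sum_y\Psi_y\otimes|y\rangle$. Up to normalization, first-order perturbation theory gives

$$
\Psi_y=|\varnothing\rangle+\sum_{(i,j)}\frac{\sqrt{\nu(\nu+1)}\;T^a}{1+V(\mathbf 1_{i=y}-\mathbf 1_{j=y})}\,|q=\mathbf 1_i-\mathbf 1_j\rangle+O(t^2).
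$$

We also have $1-\Gamma(r)=\|\Psi_y-\Psi_{y+r}\|^2/(2\|\Psi_y\|^2)$. At leading order, only pairs touching $y$ or $y+r$ contribute. Each of these two sites holds the particle in $2d$ pairs and the hole in $2d$ pairs. Hence

$$
F(0,0,V)=2d\,\nu(\nu+1)\big[(1+V)^{-2}+(1-V)^{-2}\big].
$$

This is bounded away from zero, and $F=F(0,0,V)+O(t)$. Equation (5) follows. ∎

## 8. Conclusions

At small hopping, the shift of a lobe boundary determines the entanglement entropy at that boundary, up to a bounded term, through equation (4). This turns the qualitative connection proposed in [2] into an equivalence that is uniform in the system size.

It also changes the picture in two respects. The Mott state itself has a logarithmically divergent entropy, so it is the excess over this value that tracks the shift. In three dimensions, the excess and the shift both disappear at weak coupling. In addition, the symmetry criterion of [2] is necessary and sufficient for all particle numbers on every lattice with a nontrivial symmetry.

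Theorem 1 is restricted to one minority boson and to $|V|<U/2$. The shifts refer to the first added hole or particle, and not to a change in the bulk density. We have not estimated $t_*$, and we do not claim that it covers all hoppings used in [2]. The threshold in three dimensions is located only within a relative error $O(t)$, although (4) also holds inside this window. The extension to a finite density of minority bosons remains open.

## Appendix A. Proof of Proposition 1

The construction below applies to any subset of the torus with any subset of its bonds. It refers only to the resulting weighted graph.

**Dressing the Mott state.** Define

$$
u_q=\prod_{i:\,q_i\ne0}|q_i\rangle\langle0|_i ,
$$

where $|0\rangle_i$ is the state with $\nu$ bosons on site $i$. These operators commute and have $\ell^1$ norm at most $1$. The product of two of them vanishes if their supports overlap.

Let $X=\sum_qc_qu_q$, where the finite sum runs over $q\ne\varnothing$ with $\sum_iq_i=0$. We use the norm

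$$
\|c\|=\max_i\sum_{q:\,q_i\ne0}D(q)\,|c_q| .
$$

For a directed bond $e=(i,j)$, put $F_e=a_i^\dagger a_j$, and let $H^a=D-\sum_eT_eF_e$. Because $[D,u_q]=D(q)u_q$, the vector $e^X|\varnothing\rangle$ is an eigenvector of $H^a$ exactly when

$$
c_q=\frac1{D(q)}\sum_eT_e\,\langle q|e^{-X}F_ee^X|\varnothing\rangle\qquad(q\ne\varnothing).
\tag{A.1}
$$

In the term belonging to $e$, only those parts of $X$ whose supports meet $e$ contribute. Put $w_e(q)=|q_i|+|q_j|$. Since $|q_i|\le q_i^2$,

$$
\sum_ew_e(q)\le8d\,D(q),\qquad\sum_qw_e(q)\,|c_q|\le4\|c\| .
\tag{A.2}
$$

Expanding the exponentials in (A.1) produces the vectors

$$
u_{q^1}\cdots u_{q^l}\,F_e\,u_{q^{l+1}}\cdots u_{q^m}|\varnothing\rangle,\qquad w_e(q^\beta)\ge1 .
\tag{A.3}
$$

Such a vector vanishes unless $l\le2$ and $m-l\le2$. It is a multiple of one Fock state, whose support lies in the union of $e$ and the supports of the $q^\beta$. Its modulus is at most

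$$
\nu+1+\sum_{\beta>l}w_e(q^\beta)\le(\nu+3)\prod_\beta w_e(q^\beta).
$$

This bound controls the unbounded hopping operator.

To estimate the norm of the right side of (A.1), fix a site in the support of (A.3). If the site belongs to $e$, there are at most $4d$ choices of $e$, and we sum over every $q^\beta$ using (A.2). Otherwise it belongs to the support of some $q^\beta$. We then sum first over the other configurations, next over $e$, and last over $q^\beta$. By (A.2), these three steps give at most $(4\|c\|)^{m-1}$, $8dD(q^\beta)$ and $8d\|c\|$ in turn, the last absorbing the second.

The right side of (A.1) is thus a sum of multilinear maps of degree at most four, each with norm at most $C\tau$. For small $\tau$ it is a contraction of the unit ball. Its unique fixed point in that ball is analytic and obeys $\|c\|\le C\tau$. Let $E_\varnothing$ be the corresponding eigenvalue.

**The transformed Hamiltonian.** Write $e^{-X}He^X-E_\varnothing=H_0+K$, and let $B$ be the $b$-hopping plus the source. Since $e^{-X}H^ae^X-E_\varnothing$ annihilates $|\varnothing\rangle$,

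$$
K|q,y\rangle=-\sum_eT_e\,e^{-X}[F_e,u_q]e^X|\varnothing,y\rangle+V\sum_{q'}q'_y\,c_{q'}u_{q'}|q,y\rangle+B|q,y\rangle .
\tag{A.4}
$$

The first sum contains only bonds that meet the support of $q$. Each of them gives terms of the form (A.3), with total $\ell^1$ norm at most $C\tau w_e(q)$. The second sum has norm at most $2|V|\|c\|$. Hence, for every basis state $w=(q,y)$,

$$
\|K|w\rangle\|_1\le C\tau\big(1+D(w)\big).
\tag{A.5}
$$

**Decoupling the model space.** Let $P$ project on the model space, and let $P^\perp=1-P$. Outside the model space, $m=D(q)-|Q|/2$ is an integer and is at least $1$.

Moreover $|q_y|\le m$. This is clear if $|q_y|\le1$. If $|q_y|=j\ge2$, the other sites carry total absolute charge at least $j-1$, so that $m\ge(j^2+j-2)/2\ge j$.

For $w$ outside and $p$ inside the model space, it follows that

$$
\mathrm{Re}\,[H_0(w)-H_0(p)]\ge m-\gamma_1(m+1)\ge(1-2\gamma_1)\,m\ge C^{-1}\big(1+D(w)\big).
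\tag{A.6}
$$

We seek $Y=P^\perp YP$ such that $(H_0+K)(P+Y)=(P+Y)h$. This is equivalent to

$$
h=PH_0P+PK(P+Y),\qquad H_0Y-YH_0=(Y-P^\perp)K(P+Y).
\tag{A.7}
$$

We use the norm

$$
\|Y\|_*=\max_p\sum_w\big(1+D(w)\big)|Y_{wp}| .
$$

Divide the second equation in (A.7), element by element, by $H_0(w)-H_0(p)$. By (A.5) and (A.6), the result is a fixed-point equation whose constant, linear and quadratic parts have norms at most $C\tau$. For small $\tau$ it has a unique solution in the unit ball. This solution is analytic and obeys $\|Y\|_*\le C\tau$. In particular, $\|h-PH_0P\|\le C\tau$. In the sector $(0,0)$ we have $K|\varnothing\rangle=0$, so $Y=0$ and $h=0$.

The matrix $(1-Y)(H_0+K)(1+Y)$ is block triangular. Its diagonal blocks are $h$ and $P^\perp H_0+(P^\perp-Y)KP^\perp$. By Gershgorin's theorem for columns, each eigenvalue of $h$ lies within $C\tau$ of some $H_0(p)$. Each eigenvalue of the other block lies within $C\tau(1+D(w))$ of some $H_0(w)$. For small $\tau$, (A.6) gives the stated ordering of the real parts. Reality and covariance under lattice symmetries follow from the uniqueness of the two fixed points. ∎

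## Appendix B. Proof of Proposition 2

**(i)** Suppose that the lattice splits into two parts with no nonzero amplitude between them. Then $X_1+X_2$ solves (A.1) and lies in the unit ball, so it equals $X$. The transformed Hamiltonian is therefore a sum over the two parts.

The model space is a direct sum over the ways of assigning the defect and the impurity to the parts. On each summand, $(P_1+Y_1)\otimes(P_2+Y_2)$ has the form $P+Y$ with $\|Y\|_*\le C\tau$. It solves (A.7) with

$$
h=h_1\otimes1+1\otimes h_2 .
$$

By uniqueness, this is the effective Hamiltonian. A part that contains neither the defect nor the impurity contributes zero.

To compute the coefficient of a monomial, we may set all amplitudes that do not occur in it to zero. We then apply this factorization to the connected components. A column of $h^a$ or $h^b$ depends only on the component of its initial site, and its nonzero entries lie in that component. A column of $h^c$ vanishes if $x$ and $y$ lie in different components. Otherwise it depends only on their common component. This proves (i).

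**(ii)** Conjugate $H$ by $\exp\big(i\sum_j(\alpha_jn_j^a+\beta_jn_j^b)\big)$, with arbitrary real $\alpha_j,\beta_j$. The amplitude of an $a$-bond $j\to i$ is multiplied by $e^{i(\alpha_i-\alpha_j)}$. The $b$-bonds and source bonds transform in the same way with $\beta$.

The conjugation preserves both norms used in Appendix A, so it maps fixed points to fixed points. It multiplies a matrix element of $h$ by

$$
e^{iQ(\alpha_{x'}-\alpha_x)+i(\beta_{y'}-\beta_y)} .
$$

Every monomial in that element must acquire the same phase, which proves (ii).

**(iii)** At $V=0$, the solution of (A.7) in the presence of the impurity is the solution without it, tensored with the identity. Hence $h^b=B$ and $h^c=0$.

For general $V$, both $K$ and $Y$ are of first order, so $h=P(H_0+K)P$ through first order. The zeroth order gives $h^c=QV\mathbf 1_{x=y}$. The second term of (A.4) has no component in the model space, since every $q'$ occupies at least two sites. For the same reason, $Pu_qF_e|\varnothing\rangle=0$. What remains is the bare hopping restricted to the model space. Its amplitudes are $(\nu+1)T^a$ for a particle, $\nu T^a$ for a hole, and $T^b$ for the impurity. ∎
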